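# Dispersion management in optical fiber links: Integrability through sixth order and its failure at the eighth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the averaged equation for pulses in a dispersion-managed fiber is integrable through sixth order in the Hamiltonian, for maps of any strength with nonzero average dispersion. An analytic canonical transformation of $L^2$ reduces it to the nonlinear Schrödinger equation with a remainder of degree seven. For every nontrivial map this remainder cannot be removed, and all analytic first integrals are functions of the mass, the momentum and the Hamiltonian. Without averaging, only mass and momentum survive, unless the dispersion is proportional to the nonlinearity.

## I. Introduction and Main Ideas

Dispersion management limits the spreading of optical pulses by alternating fibers whose dispersions have opposite signs. A pulse breathes over each period of the link, and its slow evolution obeys the averaged equation of Gabitov and Turitsyn (GT) [2,3]. Managed pulses resemble the solitons of the nonlinear Schrödinger equation (NLS), so it is natural to ask how much integrability is left.

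Lvov and Gabitov [1] gave a first answer. For weak maps, they found a formal canonical transformation that reduces the quartic Hamiltonian to that of the NLS. They identified the resulting six-wave term as a nonintegrable correction, and left the unaveraged link as a harder problem.

In this paper we find the exact order at which integrability is lost, for pulses on the line and nonzero average dispersion.

1. The six-wave term can also be removed. The transformation is analytic and globally defined, for every map strength (Theorem 1).
2. For a nontrivial map, the eighth-order term cannot be removed, even by a noncanonical transformation that loses derivatives. There is no additional analytic first integral (Theorem 2).
3. The unaveraged link has an analytic invariant beyond mass and momentum only when it is the NLS in a reparametrized distance (Theorem 3).

Two mechanisms are involved. Six-wave interactions of a dispersing pulse are integrable over distance. Their resonant denominator is therefore harmless, although it makes the kernel of the transformation singular. The four-wave interaction, in contrast, produces a phase that grows logarithmically. This phase forces an invariant to depend only on the spectral intensity of the incoming wave, and likewise only on that of the outgoing wave. Six-wave scattering makes these two requirements incompatible.

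Reductions of weakly managed links to the NLS go back to Hasegawa and Kodama [4]; see also [5]. The six-wave test of integrability is due to Zakharov and Schulman [6]. Sutherland and Yim [7] recently applied it to Dysthe equations, for invariants with a quadratic leading term and regular kernels. Theorem 1 shows that singular kernels can evade this test, so we allow arbitrary bounded multilinear forms and leading terms of any degree.

Integrating an interaction along the free flow is the classical wave operator construction. For short-range equations it yields infinitely many invariants [8]. Ifrim and Tataru [9] use quartic corrections and sextic space-time bounds for general cubic flows. The logarithmic phase is known from modified scattering [10], which has been proved for managed models in [11]. Its sensitivity to the amplitude was used in [12] to disprove uniform continuity of solution maps. Our final induction is Poincaré's [13].

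## II. Basic Equations

The envelope $q(z,t)$, $t\in\mathbb R$, satisfies
$$iq_z+d(z)q_{tt}=\sigma c(z)|q|^2q. \tag{1}$$
Here $d$ is the dispersion and $c>0$ accounts for loss and gain. Both are bounded, measurable and periodic, and $\langle d\rangle\ne0$. After rescaling and possibly conjugating, the period is $1$, $\langle d\rangle=\langle c\rangle=1$, and $\sigma=\pm1$. Put $D(z)=\int_0^z d$. If $c=d$, then using $D$ as the distance turns (1) into the NLS,
$$iv_z+v_{tt}=\sigma|v|^2v. \tag{2}$$

Let $U(\tau)=e^{i\tau\partial_t^2}$, $r(z)=D(z)-z$, and
$$Q_\tau(u)=\frac\sigma2\int|U(\tau)u|^4\,dt .$$
The function $u=U(-r(z))q$ equals $q$ at integer $z$ and solves
$$iu_z+u_{tt}=\int\frac{\delta Q_r}{\delta\bar u}\,d\mu_z(r), \tag{3}$$
with $\mu_z=c(z)\delta_{r(z)}$. The GT equation is (3) with $\mu_z$ replaced by its average $\mu$ over a period.

We allow any probability measure $\mu$ supported in $[-\ell,\ell]$; for the link, $\ell=\max|r|$. The number $\ell$ measures the strength of the map. The four-wave kernel of [1] is $T(g)=\int e^{irg}d\mu(r)$, and the GT Hamiltonian is
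$$H=H_2+V,\qquad H_2=\int\omega^2|\hat u|^2d\omega,\qquad V=\int Q_r\,d\mu(r).$$
We use the unitary Fourier transform. The map is *trivial* if $\mu=\delta_{r_0}$, in which case $U(r_0)u$ solves (2). Both models conserve the mass $M=\int|\hat u|^2$ and the momentum $P=\int\omega|\hat u|^2$.

We write $X_G=-i\,\delta G/\delta\bar u$ and $\{F,G\}=DF[X_G]$. Thus $\{Q_\tau,H_2\}=\partial_\tau Q_\tau$.

Throughout, $s\ge1$ is an arbitrary integer. A homogeneous *polynomial on $H^s$* is the diagonal of a bounded real-multilinear form. No symmetry, locality or regularity of its kernel is assumed.

## III. Integrability at the next order

**Theorem 1.** *For every $\mu$ there is a real-analytic canonical diffeomorphism $\Phi$ of $L^2$, which restricts to an analytic diffeomorphism of each $H^s$, preserves $M$ and $P$, and satisfies*
$$\|\Phi(v)-v\|_2\le C(\ell^{1/2}M+\ell M^2)\|v\|_2$$
*with an absolute constant $C$. The substitution $u=\Phi(v)$ turns the GT equation into*
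$$iv_z+v_{tt}=\sigma|v|^2v+E(v),$$
*where $E:H^s\to H^s$ is analytic and $\|E(v)\|_{H^s}=O(\|v\|_{H^s}^7)$ as $v\to0$.*

*Proof.* We use the Strichartz estimates [14]
$$\|U(\tau)u\|_{L^8_\tau L^4_t}+\|U(\tau)u\|_{L^6_{\tau,t}}\le C\|u\|_2. \tag{4}$$
The first generating function is
$$\chi=\int d\mu(r)\int_0^rQ_\tau\,d\tau=\int b(\tau)Q_\tau\,d\tau,$$
where $|b|\le1$ and $b$ is supported in $[-\ell,\ell]$. Its kernel is proportional to $(T(g)-1)/g$, as in [1], and $\{\chi,H_2\}=V-Q_0$. By Hölder's inequality and (4), $\chi$ is a bounded quartic form on $L^2$, of norm at most $C\ell^{1/2}$.

Next put
$$K=\tfrac12\{V+Q_0,\chi\},\qquad \psi(u)=-\int_0^\infty K(U(z)u)\,dz .$$
The polynomial $K$ is a superposition of brackets $\{Q_r,Q_\tau\}$ with total weight at most $2\ell$. The six-linear form of such a bracket is bounded by a sum of terms
$$\prod_{j\le3}\|U(r)u_j\|_6\prod_{j>3}\|U(\tau)u_j\|_6 .$$
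Replace $u_j$ by $U(z)u_j$ and integrate in $z$. By (4), $\psi$ is a bounded sextic form on $L^2$, of norm at most $C\ell$. Differentiating $\psi(U(\tau)u)$ at $\tau=0$ gives $\{\psi,H_2\}=K$.

Both generating functions are invariant under translations and constant phases. Their flows $\phi_\chi^a,\phi_\psi^a$ therefore conserve $M$ and $P$. The Leibniz rule and interpolation give
$$\|X_\chi(u)\|_{H^s}\le C_{s,\ell}M\|u\|_{H^s},\qquad \|X_\psi(u)\|_{H^s}\le C_{s,\ell}M^2\|u\|_{H^s}.$$
Hence the flows are global and analytic on $L^2$ and on $H^s$. Set $\Phi=\phi_\chi^1\circ\phi_\psi^1$. The estimate for $\Phi-\mathrm{id}$ follows from the two norm bounds and the conservation of $M$.

The function $H\circ\Phi$ is even and analytic on $H^1$. Its quartic and sextic parts are
$$V+\{H_2,\chi\}=Q_0,\qquad \{V,\chi\}+\tfrac12\{Q_0-V,\chi\}+\{H_2,\psi\}=0 .$$
Thus $H\circ\Phi=H_2+Q_0+O(\|v\|_{H^1}^8)$.

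No derivatives are lost in the remainder. Indeed,
$$H_2\circ\phi^1_\chi-H_2=\int_0^1(Q_0-V)\circ\phi_\chi^a\,da,\qquad H_2\circ\phi^1_\psi-H_2=-\int_0^1K\circ\phi_\psi^a\,da .$$
The vector fields of $Q_0$, $V$ and $K$ are polynomial on the algebra $H^s$, and $X_{F\circ\phi}=(D\phi)^{-1}X_F\circ\phi$ for canonical $\phi$. This proves the assertion about $E$. ∎

The transformation is close to the identity whenever $\ell^{1/2}M\ll1$, whatever the bandwidth of the pulse. Composing the NLS integrals with $\Phi^{-1}$ gives infinitely many quantities whose rates of change are of eighth order.

## IV. Six-wave interactions on a resonant surface

We now treat the link and the GT equation together, and work with Fourier transforms.

A *formal series* is a power series in $\varepsilon$, without constant term, with coefficients in the Schwartz space $\mathcal S$. A *formal solution* solves (3) coefficient by coefficient. Its coefficients are the Taylor coefficients of true solutions. All estimates below hold for each coefficient and each seminorm separately, so no convergence in $\varepsilon$ is needed.

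### A. Incoming and outgoing spectra

The profile $f=e^{iz\omega^2}\hat u$ evolves with the Hamiltonian $Y(z)=\int Q_{z+r}\,d\mu_z(r)$. Stationary phase gives
$$X_{Q_\tau}(A)=-\frac{i\sigma}{2\pi}\iint e^{2i\tau ab}A(\omega+a)\bar A(\omega+a+b)A(\omega+b)\,da\,db=-\frac{i\sigma|A|^2A}{2|\tau|}+O(\tau^{-2}). \tag{5}$$
The product of the three factors is Schwartz in $(\omega,a,b)$. Hence (5) holds as an estimate of trilinear maps $\mathcal S^3\to\mathcal S$. Put $S_L(A)=Ae^{-i\sigma L|A|^2/2}$.

**Lemma 1.** *For integers $Z'\ge Z\ge2$, every formal solution satisfies*
$$f(Z')=S_{\log(Z'/Z)}f(Z)+O(Z^{-1}\log^CZ'), \tag{6}$$
*and similarly for negative distances. There are formal series $W_\pm$ such that*
$$f(\pm Z)=S_{\pm\log Z}W_\pm+O(Z^{-1}\log^CZ). \tag{7}$$
*The constants are polynomial in finitely many seminorms of $f(Z)$ and $f(0)$, respectively. For the NLS, the spectra $n_\pm=|W_\pm|^2$ coincide.*

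*Proof.* By (5) and induction on the order, the coefficients of $f$ grow at most like powers of $\log z$. Let $L(z)=\int_Z^z\mu_{z'}(\mathbb R)\,dz'/z'$. By (5), the derivative of $S_{-L(z)}f(z)$ is $O(z^{-2}\log^Cz)$. Since $L(Z')=\log(Z'/Z)+O(1/Z)$, this gives (6). Summing over dyadic intervals gives (7).

For each $k\ge0$, the NLS conserves a functional equal to $\int\omega^k|\hat u|^2$ plus integrals of differential monomials of degree at least four [15]. These additional terms vanish as $z\to\pm\infty$, by the dispersive estimate. Thus $n_+$ and $n_-$ have the same moments. If the coefficients of $f(0)$ have compact support, so do those of $n_\pm$, and hence $n_+=n_-$. The general case follows by continuity. ∎

### B. Transfer of the spectrum

Let $\lambda$ be the image of $dz\,d\mu_z(r)$ under $\tau=z+r$. It is periodic, with mass one per period. For the GT equation, $\lambda=d\tau$.

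When $\lambda=d\tau$, restrict the product measure $dz\,d\mu_z(r)\,dz'd\mu_{z'}(r')$ to $z<z'$. For $\tau>\tau'$, let $w(\tau,\tau')$ be the density of its image. This counts pairs of fiber segments whose positions and accumulated dispersions are oppositely ordered. We have $0\le w\le1$ and $w(\tau+1,\tau'+1)=w(\tau,\tau')$, and $w=0$ for $\tau-\tau'>2\ell$.

For the solution with $f(0)=\varepsilon A$, write
$$n_+-n_-=\varepsilon^4J_4(A)+\varepsilon^6J_6(A)+\cdots .$$
For real measurable $\varphi$ of polynomial growth, put $O_\varphi(A)=\int\varphi|A|^2$.

**Lemma 2.** *We have*
$$\int\varphi J_4(A)=\int\{O_\varphi,Q_\tau\}(A)\,d\lambda(\tau). \tag{8}$$
*If $\lambda=d\tau$, then $J_4=0$ and*
$$\int\varphi J_6(A)=-\iint_{\tau>\tau'}w(\tau,\tau')\{O_\varphi,\{Q_\tau,Q_{\tau'}\}\}(A)\,d\tau\,d\tau'. \tag{9}$$

*Proof.* Put $\mathcal Y=\int_{-Z}^ZY(z)\,dz$. Iterate the equation twice and use the Jacobi identity. Modulo $\varepsilon^8$, the increment $O_\varphi(f(Z))-O_\varphi(f(-Z))$ equals
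$$\{O_\varphi,\mathcal Y\}+\tfrac12\{\{O_\varphi,\mathcal Y\},\mathcal Y\}+\tfrac12\iint_{-Z<z'<z<Z}\{O_\varphi,\{Y(z),Y(z')\}\}\,dz'dz, \tag{10}$$
evaluated at $f(-Z)=\varepsilon A+O(\varepsilon^3)$. The leading term of (5) only rotates phases, so $\{O_\varphi,Q_\tau\}=O(\tau^{-2})$. Letting $Z\to\infty$ proves (8).

Suppose that $\lambda=d\tau$. Subtract (10) for the NLS with the same value of $f(-Z)$. By Lemma 1, the NLS increment is $O(Z^{-1}\log^CZ)$.

The two functionals $\mathcal Y$ differ by an integral of $Q_\tau$ with a bounded weight, supported within distance $\ell$ of $\pm Z$. By (5), the first two terms of (10) therefore differ by $O(Z^{-1}\log^CZ)$. Boundary contributions to the third term obey the same bound.

Away from the boundary, the weight of $\{Q_\tau,Q_{\tau'}\}$ in the third term differs from the NLS weight by $-w(\tau,\tau')$ for $\tau>\tau'$, and by $w(\tau',\tau)$ for $\tau<\tau'$. The resulting integral converges absolutely by (5). Antisymmetry of the bracket gives (9). ∎

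### C. The resonant amplitude

Call the model *nontrivial* if it is the GT equation with a nontrivial map, or the link with $c\ne d$ on a set of positive measure. Put $J=J_4$ if $\lambda\ne d\tau$, and $J=J_6$ otherwise.

**Lemma 3.** *Let the model be nontrivial, and let $A_0\in\mathcal S$ vanish nowhere. Suppose that $\int\varphi J(A_0e^{i\theta})$ is independent of the real function $\theta\in C_c^\infty$. Then $\varphi$ is almost everywhere a polynomial, of degree at most two for the GT equation and at most one for the link.*

*Proof. Step 1: localization.* The polynomial $\Lambda(A)=\int\varphi J(A)$ has degree $2p$, where $p=2$ or $3$. Take phases $\theta_1,\dots,\theta_{2p}$ supported in disjoint intervals. Inclusion–exclusion over their partial sums shows that the real multilinear form of $\Lambda$ vanishes on the functions $A_0(e^{i\theta_j}-1)$.

The real span of the functions $e^{i\theta}-1$ contains $i\sin\theta$ and $\sin^2(\theta/2)$. It thus contains $ih$ and $h^2$ for every real test function $h$ on the interval, and hence every complex test function. So the multilinear form vanishes on all $2p$-tuples of test functions supported in disjoint intervals.

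*Step 2: kernels.* For $\xi,\eta\in\mathbb R^p$, write
$$\Delta\varphi=\sum_j\varphi(\xi_j)-\sum_j\varphi(\eta_j),\qquad \Pi=\prod_jA(\xi_j)\bar A(\eta_j).$$
Let $\Sigma_k$, $k\in\mathbb Z$, be the resonant surface $\Delta\omega=0$, $\Delta\omega^2=2\pi k$. Give it the measure $d\nu_k=\delta(\Delta\omega)\delta(\Delta\omega^2-2\pi k)\,d\xi\,d\eta$. Taking a bracket with $O_\varphi$ multiplies a kernel by $i\Delta\varphi$. Writing $\lambda=\sum\lambda_ke^{2\pi ik\tau}$, we obtain from (8)
$$\int\varphi J_4=\frac{i\sigma}2\sum_k\lambda_k\int\Delta\varphi\,\Pi\,d\nu_k. \tag{11}$$

For $p=3$, put
$$\gamma_{jl}=\prod_{i\ne j}(\xi_i-\eta_l)+\prod_{i\ne l}(\eta_i-\xi_j).$$
With $y=\tau-\tau'$ and $\tau_c=(\tau+\tau')/2$, the integral in (5) gives
$$\{Q_\tau,Q_{\tau'}\}=-\frac1{2\pi^2}\int\delta(\Delta\omega)\,e^{-i\tau_c\Delta\omega^2}\sin(y\gamma_{33})\,\Pi\,d\xi\,d\eta .$$
Expand $w=\sum w_k(y)e^{2\pi ik\tau_c}$ and symmetrize. Then (9) becomes
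$$\int\varphi J_6=\frac i{2\pi}\sum_k\int R_k\,\Delta\varphi\,\Pi\,d\nu_k, \tag{12}$$
where
$$R_k=\frac19\sum_{j,l=1}^3h_k(\gamma_{jl}),\qquad h_k(\gamma)=2\int_0^\infty w_k(y)\sin(y\gamma)\,dy .$$

We use (11) and (12) only in polarized form, on test functions with disjoint supports. There $\Delta\omega^2$ has no critical point on $\Delta\omega=0$, even with one frequency held fixed. Its density is therefore smooth and compactly supported, also in the presence of $\varphi$. This justifies the Fourier expansions, and only finitely many $k$ contribute.

Coincident frequencies form a null set on each surface. Step 1 thus gives $\lambda_k\Delta\varphi=0$ (for $k\neq0$) or $R_k\Delta\varphi=0$, respectively, almost everywhere on $\Sigma_k$.

*Step 3: if $w_k\ne0$, then $R_k\ne0$ almost everywhere on $\Sigma_k$.* Up to a null set, $\Sigma_k$ is a connected analytic manifold. It is parametrized by the common mean of the two triples, the smaller of their radii about that mean, and two angles. Since $h_k$ is entire, it suffices to show that $R_k\not\equiv0$.

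The triples $\xi^0=(1,9,-10)$ and $\eta^0=(5,6,-11)$ both have sum $0$ and sum of squares $182$. At this point
$$\gamma^0_{jl}=-\frac{480}{\eta^0_l-\xi_j^0}.$$
Thus $\gamma_{33}^0=480$, while the other eight values have modulus at most $160$. The curve
$$\xi=(x+\kappa/x)\xi^0,\qquad \eta=(x-\kappa/x)\eta^0,\qquad \kappa=\pi k/364,$$
lies on $\Sigma_k$. Along it, $\gamma_{jl}=x^2\gamma_{jl}^0+O(1)$ for large complex $x$.

Suppose that $R_k\equiv0$. Then it vanishes for all complex $x\ne0$. Let $y_*>0$ be the largest point of the support of $w_k$, so that $|h_k(\gamma)|\le Ce^{y_*|\operatorname{Im}\gamma|}$. For large $\rho>0$, choose $x$ with $\gamma_{33}=i\rho$. The other eight values have $|\operatorname{Im}\gamma_{jl}|\le\rho/3+O(1)$, so
$$|h_k(i\rho)|\le Ce^{y_*\rho/3}.$$
The function $h_k$ is odd, of exponential type, and bounded on the real axis. Phragmén–Lindelöf in each quadrant gives $|h_k(\gamma)|\le Ce^{y_*|\operatorname{Im}\gamma|/3}$. By the Paley–Wiener theorem, $w_k$ is supported in $[0,y_*/3]$. This is a contradiction.

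*Step 4: some surface is active.* For the GT equation,
$$w=(\mu\otimes\mu)\{r-r'>\tau-\tau'\}.$$
Hence $w_0\ne0$ for a nontrivial map.

For the link, if $\lambda\ne d\tau$, then $\lambda_k\ne0$ for some $k\ne0$. Suppose instead that $\lambda=d\tau$. If $D$ were nondecreasing, we would have $\int_0^zc=D(z)$, that is, $c=d$. Therefore
$$y_*=\max_{z\le z'}\,\bigl(D(z)-D(z')\bigr)>0 .$$
Since $c>0$, the support of $w$ in $\{\tau>\tau'\}$ consists exactly of the pairs $(D(z),D(z'))$ with $z<z'$ and $D(z)>D(z')$.

If $w_k=0$ for every $k\ne0$, this support is invariant under all diagonal translations. Every real number is then the value $D(z')$ for some interval $[z,z']$ attaining $y_*$. If two such intervals intersect, maximality gives both $D(z_1')\le D(z_2')$ and the reverse inequality. We would thus have uncountably many disjoint nondegenerate intervals, which is impossible. So $w_k\ne0$ for some $k\ne0$.

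*Step 5: the functional equation.* We now have $\Delta\varphi=0$ almost everywhere on some $\Sigma_k$, with $k\ne0$ for the link. The surface and its measure are invariant under a common shift of all frequencies. We may therefore mollify $\varphi$ and assume that the identity holds everywhere.

For $p=2$ it reads
$$\varphi(\omega+a+b)-\varphi(\omega+a)-\varphi(\omega+b)+\varphi(\omega)=0\qquad(ab=\pi k).$$
Hence $(e^{iax}-1)(e^{ibx}-1)\hat\varphi(x)=0$ for all such $a,b$. The distribution $\hat\varphi$ is supported at zero, so $\varphi$ is a polynomial. Its leading coefficient shows that its degree is at most one.

For $p=3$, the sum $\sum\varphi(\omega_j)$ is constant on every circle with fixed $\sum\omega_j$ and $\sum\omega_j^2$. Differentiating along the circle gives
$$\varphi'(\omega_1)(\omega_2-\omega_3)+\varphi'(\omega_2)(\omega_3-\omega_1)+\varphi'(\omega_3)(\omega_1-\omega_2)=0.$$
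Thus $\varphi'$ is affine. If $k\ne0$, the quadratic coefficient of $\varphi$ vanishes because $\Delta\omega^2\ne0$. ∎

For the GT equation, $h_0(g)=(1-|T(g)|^2)/g$. On $\Sigma_0$ one has $\sum1/\gamma_{jl}=0$, because $1/\gamma_{jl}$ is proportional to $\eta_l-\xi_j$. Up to normalization, $R_0$ is therefore the nine-diagram amplitude of [1].

## V. Nonintegrability at the eighth order

Let $I=I_m+I_{m+1}+\cdots$ be a polynomial on $H^s$ with lowest term $I_m\ne0$, $m\ge1$. We say that $I$ is *conserved through degree $N$* if
$$I(u(1))-I(u(0))=O(\varepsilon^{N+1})$$
for every formal solution. The same then holds between any two integer distances.

**Theorem 2.** *Consider the GT equation with a nontrivial map.*

*(a) If $I$ is conserved through degree $m+6$, then $I_m$ is a polynomial in $M,P,H_2$.*

*(b) For no $s\ge4$ is there a polynomial map $\Theta:H^s\to H^4$, with $\Theta(u)=u+O(\|u\|^2)$, that takes formal solutions to solutions of the NLS modulo $\varepsilon^8$.*

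*(c) Every first integral that is analytic near $0$ in $H^s$ equals $\Psi(M,P,H)$ near $0$, with $\Psi$ analytic.*

**Theorem 3.** *Consider the link (1) with $c\ne d$. If $I$ is conserved through degree $m+6$, then $I_m$ is a polynomial in $M,P$. Every invariant of the period map that is analytic near $0$ in $H^s$ is an analytic function of $M,P$ near $0$.*

*Proof of both theorems. Step 1: limits along the free flow.* We work modulo $\varepsilon^{m+7}$. Put $I^Z(A)=I(e^{-iZ\omega^2}A)$. Its homogeneous parts are bounded on $H^s$ uniformly in $Z$.

Fix a formal series $W$. Each coefficient of $I^Z(S_{-L}W)$ is a polynomial in $L$ of bounded degree. For $L=\log(Z'/Z)$, apply (6) and conservation to the solution with $f(Z)=S_{-L}W$. This gives
$$I^Z(S_{-L}W)=I^{Z'}(W)+O\bigl(Z^{-1}(\log Z+L)^C\bigr). \tag{13}$$
Take $C\ge1$ and $\delta=1/(2C)$. The right side is bounded uniformly for $0\le L\le Z^\delta$, and the admissible values of $L$ are $1/Z$-dense in this interval. Lagrange interpolation at nearly equally spaced nodes shows that the coefficient of $L^i$ on the left is $O(Z^{-i\delta})$. Consequently
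$$I^Z(S_LW)=I^Z(W)+O(Z^{-\delta}\log Z)\qquad(|L|\le\log Z). \tag{14}$$

Use (13) and (14) with $Z\le Z'\le2Z$ and sum dyadically. It follows that $I^Z(W)$ converges. The limit $G^+=\sum G_j^+$ extends, by polarization and the uniform bounds, to a polynomial on $H^s$. From (14) and (7),
$$G^+(S_LW)=G^+(W),\qquad I(u(0))=G^+(W_+). \tag{15}$$
Conservation at degree $m$ says that $I_m^Z=I_m$, so $G_m^+=I_m$. Negative distances give a polynomial $G^-$ with the same properties.

*Step 2: independence of phases.* Let $G=G_j^\pm$ with $j\le m+4$. In the first identity of (15), take $W=\varepsilon A$ and extract the coefficient of $L\varepsilon^{j+2}$. We get $DG(A)[i|A|^2A]=0$ for $A\in\mathcal S$. Integration and continuity give
$$G(Ae^{iL|A|^2})=G(A)$$
for all real $L$ and all $A$ in the Fourier image of $H^s$.

Let $A$ be a simple function of bounded support, and let $0\le\theta<2\pi$ be measurable. On $\{A\neq0\}$ put
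$$A_L=A\bigl(1+\theta/(L|A|^2)\bigr)^{1/2},$$
and put $A_L=0$ elsewhere. Then $A_L\to A$ as $L\to\infty$. Since $G$ is uniformly continuous on bounded sets,
$$G(A_L)=G(A_Le^{i\theta}e^{iL|A|^2})=G(Ae^{i\theta}e^{iL|A|^2})+o(1)=G(Ae^{i\theta})+o(1).$$
Thus $G$ depends only on $|A|$. In particular, it vanishes for odd $j$.

For $j=2k$ and disjoint sets $E_i$, the polynomial $G(\sum a_i1_{E_i})$ is a polynomial of degree $k$ in the $|a_i|^2$. So $G(A)=F(|A|^2)$ on simple functions. The polarization formula for nonnegative arguments shows that $F$ is a bounded polynomial on $L^1_s=L^1((1+\omega^2)^sd\omega)$. By density, (15) becomes
$$I(u(0))=\sum_jF_j^+(n_+)=\sum_jF_j^-(n_-)\pmod{\varepsilon^{m+5}}. \tag{16}$$
Here $j$ runs over $m,m+2,m+4$, and $F_m^+=F_m^-=:F$.

*Step 3: the obstruction.* Take $f(0)=\varepsilon A$ and put $n=|A|^2$. If $\lambda\ne d\tau$, the coefficient of $\varepsilon^{m+2}$ in (16) gives
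$$DF(n)[J_4(A)]=(F^-_{m+2}-F^+_{m+2})(n).$$
If $\lambda=d\tau$, then $J_4=0$, so the same identity gives $F^+_{m+2}=F^-_{m+2}$. The coefficient of $\varepsilon^{m+4}$ then gives
$$DF(n)[J_6(A)]=(F^-_{m+4}-F^+_{m+4})(n).$$
In either case, the right side is independent of the phase of $A$.

By duality, $DF(n)[h]=\int\varphi_nh$ with $|\varphi_n|\le C(1+\omega^2)^s$. If $A$ vanishes nowhere, Lemma 3 shows that $\varphi_n$ is a polynomial of degree at most two, or at most one for the link. Hence $DF(n)[h]=0$ whenever the corresponding moments of $h$ vanish.

Such $n$ are dense in the positive cone of $L_s^1$. The identity is polynomial in $n$, so it extends to all of $L_s^1$. Therefore $F$ is a polynomial in these moments. This proves Theorem 2(a) and the first part of Theorem 3.

*Step 4: optimality.* Suppose that $\Theta$ exists as in (b). Compose it with the NLS integral whose quadratic part is $\int\omega^3|\hat v|^2$. The result is conserved through degree $8$ and has the same quadratic part. This contradicts (a).

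*Step 5: analytic integrals.* Let $I$ be an analytic first integral with $I(0)=0$. By (a), its lowest term is $\Psi_k(M,P,H_2)$, for a homogeneous polynomial $\Psi_k$. Subtract $\Psi_k(M,P,H)$ and repeat. We obtain the identity of Taylor series
$$I=\sum_k\Psi_k(M,P,H).$$
For Schwartz $u$, we have $V(U(z)u)\to0$ as $z\to\infty$. The Cauchy bounds for $I$ therefore give
$$|\Psi_k(M,P,H_2)(u)|=\lim_{z\to\infty}|I_{2k}(U(z)u)|\le C^k\|u\|_{H^s}^{2k}.$$
Restrict $\hat u$ to the span of three disjointly supported bumps with independent moment vectors. Then $\Psi_k$ is bounded by $C_1^k$ on a fixed parallelepiped with a vertex at $0$. Polarization gives $|\Psi_k(y)|\le C_2^k|y|^k$ for all $y\in\mathbb C^3$. So $\sum\Psi_k$ converges near zero, which proves (c). The same argument with $M,P$ completes Theorem 3. ∎

Theorem 1 shows that the degree $m+6$ in Theorem 2(a) cannot be lowered when $m=2$. If a first integral is analytic on a connected open set containing $0$, then $dI\wedge dM\wedge dP\wedge dH=0$ throughout that set, by analytic continuation.

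Boundedness on a Sobolev space is essential. Every $\int\varphi\,n_+$ is a formal invariant whose coefficients are continuous on $\mathcal S$. Theorem 2 says that, unless $\varphi$ is a polynomial of degree at most two, these coefficients cannot all be bounded through degree eight on any $H^s$.

## VI. Conclusion

For every dispersion map with nonzero average, the GT equation is analytically equivalent to the NLS through sixth order in the Hamiltonian. For every nontrivial map, the equivalence fails at the eighth order, and mass, momentum and the Hamiltonian generate all analytic first integrals near zero. The unaveraged link retains only mass and momentum unless its dispersion and nonlinearity are proportional. The proofs use dispersion on the line, and they do not cover zero average dispersion or fields periodic in $t$.
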